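\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\Sp}{\mathscr S}
\newcommand{\W}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\bB}{b\mathcal B}
\newcommand{\bW}{b_{\mathbf W}\mathcal B}
\newcommand{\La}{\Lambda_{\mathscr D}}
\newcommand{\sD}{\sigma_{\mathscr D}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}


\begin{document}

\title[Large deviations inside a subset: an elementary proof]
{An elementary proof of the large deviation principle for a strong Feller process conditioned to stay in a subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we give a short and self-contained proof of a theorem of Guillin, Nectoux and Wu: under Lyapunov and irreducibility conditions, the empirical measure of a strong Feller process conditioned to remain in an open set obeys a large deviation principle in the $\tau$-topology, and the quasi-ergodic distribution is the only zero of the rate function. The proof rests on one estimate, which shows that the semigroup turns dominated pointwise convergence into norm convergence. It uses no spectral gap, no compact or quasi-compact operator, no perturbation theory and no earlier large deviation theorem. It also removes the assumption that the law of the trajectory is continuous in the starting point.
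\end{abstract}

\maketitle

\noindent{\it AMS 2020 Subject classifications.} 60F10, 60J25, 47D08.

\section{Introduction}

\subsection{Setting and purpose of this work}
Let $(X_t,t\ge0)$ be a time homogeneous Markov process with c\`adl\`ag paths in a Polish space $\Sp$, and write $\mathbb P_\nu$ for its law when $X_0$ has distribution $\nu$. Fix a nonempty open set $\D\subset\Sp$. The exit time and the empirical measure are
$$
\sD=\inf\{t\ge0,\ X_t\notin\D\},\qquad L_T=\frac1T\int_0^T\delta_{X_s}\,ds .
$$
Given $\{T<\sD\}$ with $T$ large, one expects the law of $X_T$ to be close to a \emph{quasi-stationary distribution} (q.s.d.) $\mu_\D$, which is a left eigenmeasure of the killed semigroup. One expects $L_T$ to be close to a different measure, the \emph{quasi-ergodic distribution} (q.e.d.) $\varphi_\D\mu_\D$, where $\varphi_\D$ is the matching right eigenfunction \cite{BR}. Guillin, Nectoux and Wu \cite[Theorem 2]{GNW} proved the corresponding large deviation principle (L.D.P.).

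Their proof draws on six substantial results. A formula for the essential spectral radius \cite[Theorem 3.5]{Wu04}, estimates on measures of non-compactness \cite[Theorem 3.5]{GNWqsd} and a Perron--Frobenius theorem \cite[Theorem 4.1]{GNWqsd} give a spectral gap for the killed Feynman--Kac semigroups. Analytic perturbation theory \cite{Kato} makes the top eigenvalue differentiable. The large deviation upper bound for the process without killing \cite{Wu01} gives a form of exponential tightness. A G\"artner--Ellis theorem for the $\tau$-topology then concludes.

The purpose of this work is to prove the same theorem without any of these results. We still differentiate the top eigenvalue and tilt the law of the process, but each step becomes a few lines long. The starting point is the inequality $1\le e^{-H}+H$, where $H$ is a multiple of the time spent in a compact set. The Lyapunov condition controls the first term and Dini's theorem controls the second. It follows that the semigroup turns dominated pointwise convergence into norm convergence (Lemma~\ref{le.key}). We can then take limits among finitely additive measures, which form a compact set, because the lemma forces every limit that matters to be countably additive. This one device produces the eigenmeasure, the derivative of the eigenvalue, the compactness of the level sets and the upper bound. Apart from basic measure theory and stochastic calculus, we only use the theorems of Dini and Tychonoff.

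\subsection{Organization of this work}
Section~\ref{sec.2} contains the assumptions, the statements and the related literature. Theorem~\ref{th.1}, on the top eigenvalue, is proved in Section~\ref{sec.3}. The main result, Theorem~\ref{th.2}, is proved in Section~\ref{sec.4}. Section~\ref{sec.5} is a complement on which nothing else depends: it recovers the spectral gap of \cite[Theorem 1]{GNW} by the same means.

\section{Main results}\label{sec.2}

\subsection{Framework: notations and assumptions}
We denote by $(P_t)$ the semigroup of the process and by $P_t^\D f(x)=\mathbb E_x[f(X_t)\one_{t<\sD}]$, $x\in\D$, the killed semigroup. The space $\bB(\D)$ of bounded Borel functions on $\D$ carries the supremum norm $\|\cdot\|$, and $\mathcal P(\D)$ is the set of probability measures on $\D$. Functions on $\D$ are extended by $0$ to $\Sp$.

A continuous function $f$ is in the extended domain $\mathbb D_e(\mathfrak L)$, with image $\mathfrak Lf$, if $f(X_t)-f(X_0)-\int_0^t\mathfrak Lf(X_s)ds$ is a well defined local martingale under every $\mathbb P_x$. A property holds quasi-everywhere (q.e.) if, under every $\mathbb P_x$, the process a.s. spends zero time in the set where it fails. We keep the numbering of the assumptions of \cite{GNW}.

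\begin{enumerate}
\item[{\bf (C1)}] For $t>0$ and $f\in\bB(\Sp)$, the function $P_tf$ is continuous.
\item[{\bf (C3)}] There are a continuous $\W:\Sp\to[1,+\infty)$ and $p>1$ with $\W^p\in\mathbb D_e(\mathfrak L)$, compact sets $K_k\subset\Sp$ and constants $r_k,b_k>0$ ($k\ge1$) with $r_k\to+\infty$, such that
$$-\mathfrak L\W^p\ge r_k\W^p-b_k\one_{K_k}\quad\text{q.e.}$$
\item[{\bf (C4)}] For $t>0$, $P_t^\D f$ is continuous on $\D$ for all $f$ in a class $\mathcal C$ of bounded continuous functions which separates the finite measures on $\D$.
\item[{\bf (C5$'$)}] For some $t_0>0$, one has $P_t^\D(x,O)>0$ whenever $t\ge t_0$, $x\in\D$ and $O\subset\D$ is open and nonempty.
\end{enumerate}

These four conditions are in force throughout. Two further ones are imposed in \cite{GNW} and are not needed here: {\bf (C2)}, the weak continuity of $x\mapsto\mathbb P_x[X_{[0,T]}\in\cdot\,]$ on the Skorokhod space, and the second half of {\bf (C5)}, namely $\mathbb P_{x}[\sD<+\infty]>0$ for some $x\in\D$. In particular, the Langevin processes and the equations with stable noise treated in \cite{GNW} are covered.

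\subsection{Main results}

\subsubsection{Top eigenvalue of the Feynman--Kac semigroup on weighted function spaces}
Let $\bW(\D)$ be the space of Borel functions with $\|f\|_\W=\sup_\D|f|/\W<+\infty$. The operator norm is also written $\|\cdot\|_\W$, so that $\|Q\|_\W=\|Q\W\|_\W$ for a nonnegative kernel $Q$. Set $\mathcal P_\W(\D)=\{\nu\in\mathcal P(\D),\ \nu(\W)<+\infty\}$. For $V\in\bB(\D)$, define
$$
P_t^{\D,V}f(x)=\mathbb E_x\Big[f(X_t)\,e^{\int_0^tV(X_s)ds}\,\one_{t<\sD}\Big],\qquad
\La(V)=\lim_{t\to+\infty}\frac1t\log\|P_t^{\D,V}\|_\W .
$$

\begin{thm}\label{th.1}
Assume {\bf (C1)}, {\bf (C3)}, {\bf (C4)}, {\bf (C5$'$)}, and let $V\in\bB(\D)$. Then $\La(V)$ is finite, and:
\begin{enumerate}
\item[{\bf 1.}] Exactly one $\mu_{\D,V}\in\mathcal P_\W(\D)$ is a left eigenmeasure of all the $P_t^{\D,V}$, and its eigenvalues are $e^{t\La(V)}$. Exactly one $\varphi_{\D,V}\in\bW(\D)$ satisfies $\mu_{\D,V}(\varphi_{\D,V})=1$ and $P_t^{\D,V}\varphi_{\D,V}=e^{t\La(V)}\varphi_{\D,V}$ for all $t$, and it is positive on $\D$.
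\item[{\bf 2.}] Set $\pi_{\D,V}=\varphi_{\D,V}\,\mu_{\D,V}$. For all $U\in\bB(\D)$,
\begin{equation}\label{eq.der}
\frac{d}{d\theta}\La(V+\theta U)\Big|_{\theta=0}=\pi_{\D,V}(U).
\end{equation}
\item[{\bf 3.}] For all $\nu\in\mathcal P_\W(\D)$,
\begin{equation}\label{eq.growth}
\lim_{T\to+\infty}\frac1T\log\nu(P_T^{\D,V}\one)=\La(V).
\end{equation}
\end{enumerate}
\end{thm}

Thus $\mu_\D:=\mu_{\D,0}$ is the only q.s.d. in $\mathcal P_\W(\D)$. With $\varphi_\D:=\varphi_{\D,0}$, the q.e.d. is $\pi_\D:=\varphi_\D\mu_\D$.

\subsubsection{Related literature}
The statements of this paper are due to \cite{GNW}, under the two further conditions recalled above. Our contribution is the proof. For diffusions without killing, Ferr\'e and Stoltz \cite{FS} obtain an L.D.P. from the Krein--Rutman and G\"artner--Ellis theorems, building on \cite{FRS}. Villemonais \cite{Vil} shows that, under a Lyapunov condition, domination by a strong Feller kernel suffices for quasi-compactness. Lemma~\ref{le.key} also treats the killed semigroup by domination. Large deviations of additive functionals conditioned on survival are studied in \cite{Vel,KTV}. Formula \eqref{eq.der} is the usual first order perturbation formula, and \cite{Vel} derives it from uniform exponential convergence to the q.s.d.

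Several ingredients below are borrowed. The exponential supermartingale goes back to \cite{DV,Wu01}. The conclusion of Lemma~\ref{le.key} amounts to the vanishing of Wu's parameter $\beta_\tau$ \cite{Wu04}, which \cite{GNWqsd,GNW} estimate under {\bf (C1)}--{\bf (C3)}. The continuity statement in Lemma~\ref{le.irr} is essentially \cite[Lemma 5.2]{GNWqsd}, which we reprove. Normalizing the resolvent near the spectral radius is a classical way to find positive eigenvectors \cite{Karlin}. Upper bounds in the $\tau$-topology through a larger space of linear functionals are standard, see \cite{dA} and \cite[Sections 4.6 and 6.2]{DZ}. The lower bound is the change of measure of Cram\'er, G\"artner and Ellis \cite{DZ}, with the tilt chosen by a Moreau--Yosida penalization. Section~\ref{sec.5} combines an inequality of Doeblin--Fortet type \cite{DF} with a change of norm as in \cite{HM}.

\subsubsection{Large deviations}
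The $\tau$-topology on $\mathcal P(\D)$ is generated by the maps $\beta\mapsto\beta(f)$, $f\in\bB(\D)$. A subset of $\mathcal P(\D)$ is called measurable if it is Borel for the topology of weak convergence. Define
\begin{equation}\label{eq.I}
I_\D(\beta)=\sup_{V\in\bB(\D)}\big\{\beta(V)-\La(V)+\La(0)\big\}.
\end{equation}

\begin{thm}\label{th.2}
Assume {\bf (C1)}, {\bf (C3)}, {\bf (C4)}, {\bf (C5$'$)}, and let $\nu\in\mathcal P_\W(\D)$.
\begin{enumerate}
\item[{\bf A.}] The laws $\mathbb P_\nu[L_T\in\cdot\,|\,T<\sD]$ satisfy the L.D.P. on $(\mathcal P(\D),\tau)$ with speed $T$ and good rate function $I_\D$. That is:
\begin{enumerate}
\item[{\bf a.}] $\{I_\D\le L\}$ is $\tau$-compact for every $L\ge0$;
\item[{\bf b.}] for every measurable $\tau$-open set $\mathbf G$,
$$\liminf_{T\to+\infty}\frac1T\log\mathbb P_\nu[L_T\in\mathbf G\,|\,T<\sD]\ge-\inf_{\mathbf G}I_\D;$$
\item[{\bf c.}] for every measurable $\tau$-closed set $\mathbf F$,
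$$\limsup_{T\to+\infty}\frac1T\log\mathbb P_\nu[L_T\in\mathbf F\,|\,T<\sD]\le-\inf_{\mathbf F}I_\D.$$
\end{enumerate}
\item[{\bf B.}] $I_\D(\beta)=0$ if and only if $\beta=\varphi_\D\mu_\D$.
\end{enumerate}
\end{thm}

In \cite{GNW}, item {\bf b} is written for open subsets of $\mathcal P(\Sp)$. That form follows by intersecting with $\mathcal P(\D)$, since $L_T\in\mathcal P(\D)$ when $T<\sD$.

\subsubsection{The spectral gap}
The proof of Theorem~\ref{th.2} does not use the other assertions of \cite[Theorem 1]{GNW}. They can nevertheless be recovered.

\begin{cor}\label{co.gap}
In the setting of Theorem~\ref{th.1}, there are $C,\delta>0$ such that, for all $t\ge0$ and $f\in\bW(\D)$,
\begin{equation}\label{eq.gap}
\big\|e^{-t\La(V)}P_t^{\D,V}f-\mu_{\D,V}(f)\,\varphi_{\D,V}\big\|_\W\le Ce^{-\delta t}\|f\|_\W .
\end{equation}
The function $\varphi_{\D,V}$ is continuous. The measure $\mu_{\D,V}$ has full support in $\D$ and, for each $t>0$, it is the only eigenmeasure of $P_t^{\D,V}$ in $\mathcal P_\W(\D)$. If $\mathbb P_x[\sD<+\infty]>0$ for some $x\in\D$, then $\La(V)<\sup_\D V$.
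\end{cor}

\section{Proof of Theorem \ref{th.1}}\label{sec.3}

We use two standard facts on positive linear functionals $\ell$ on $\bW(\D)$. First, by Tychonoff's theorem, those with $\ell(\W)\le c$ form a compact set for pointwise convergence. A sequence of them therefore has cluster points, and it converges if it has only one. Second, if $\ell(f_n)\to0$ whenever $f_n\downarrow0$ pointwise, then $A\mapsto\ell(\one_A)$ is a finite measure and $\ell$ is the integral against it. We then say that $\ell$ \emph{is a measure}.

\subsection{Two lemmas}
Set $H_t^k=b_k\int_0^t\one_{K_k}(X_s)ds$. By {\bf (C3)} and $\W\ge1$, we have $\mathfrak L\W^p+(r_k-b_k\one_{K_k})\W^p\le0$ q.e. Integration by parts then shows that $e^{r_kt-H_t^k}\,\W^p(X_t)$ is a nonnegative local supermartingale, so that its $\mathbb P_x$-expectation is at most $\W^p(x)$. Jensen's inequality for $y\mapsto y^{1/p}$, together with $H_t^k/p\le H_t^k$, gives
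\begin{equation}\label{eq.lyap}
\mathbb E_x\big[e^{-H_t^k}\,\W(X_t)\big]\le e^{-r_kt/p}\,\W(x).
\end{equation}
Since $H_t^1\le b_1t$, we also get
\begin{equation}\label{eq.mom}
P_t\W^p\le e^{b_1t}\,\W^p,\qquad P_t\W\le e^{b_1t}\,\W .
\end{equation}

\begin{lem}\label{le.key}
Let $t>0$ and $V\in\bB(\D)$. For $f\in\bW(\D)$, the function $P_tf$ is continuous on $\Sp$. If $(f_n)$ is bounded in $\bW(\D)$ and $f_n\to0$ pointwise, then $\|P_t^{\D,V}f_n\|_\W\to0$.
\end{lem}

\begin{proof}
By \eqref{eq.mom}, $|P_tf-P_t(f\one_{\W\le m})|\le\|f\|_\W\,m^{1-p}e^{b_1t}\,\W^p$. This tends to $0$ locally uniformly as $m\to+\infty$, so $P_tf$ is continuous by {\bf (C1)}.

Now assume, as we may, that $|f_n|\le\W$, and set $g_n=\sup_{m\ge n}|f_m|$, so that $g_n\downarrow0$. Multiply the inequality $1\le e^{-H_t^k}+H_t^k$ by $g_n(X_t)$ and take expectations. By \eqref{eq.lyap} and the Markov property,
\begin{align*}
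P_tg_n(x)&\le e^{-r_kt/p}\,\W(x)+b_k\int_0^t\mathbb E_x\big[\one_{K_k}(X_s)\,P_{t-s}g_n(X_s)\big]ds\\
&\le e^{-r_kt/p}\,\W(x)+b_k\int_0^t\sup_{K_k}P_sg_n\,ds .
\end{align*}
For $s>0$, the functions $P_sg_n$ are continuous and decrease to $0$. The last integrand is thus measurable in $s$ (the supremum may be taken over a countable set), and it tends to $0$ by Dini's theorem. It is at most $e^{b_1t}\sup_{K_k}\W$, so the integral tends to $0$. Hence $\limsup_n\|P_tg_n\|_\W\le e^{-r_kt/p}$. Let $k\to+\infty$ and use $|P_t^{\D,V}f_n|\le e^{t\|V\|}P_tg_n$.
\end{proof}

By \eqref{eq.mom}, the submultiplicative function $t\mapsto\|P_t^{\D,V}\|_\W$ is locally bounded. Hence the limit $\La(V)$ exists in $[-\infty,+\infty)$, and
\begin{equation}\label{eq.fek}
e^{t\La(V)}\le\|P_t^{\D,V}\|_\W,\qquad t>0.
\end{equation}
Clearly $\La(V+c)=\La(V)+c$ for constants $c$. For $U\in\bB(\D)$, we have, as kernels,
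\begin{equation}\label{eq.comp}
e^{-t\|U\|}P_t^{\D,V}\le P_t^{\D,V+U}\le e^{t\|U\|}P_t^{\D,V}.
\end{equation}
Finally, the identity $e^{\int_0^1U(X_s)ds}-1=\int_0^1e^{\int_0^sU(X_u)du}\,U(X_s)ds$ and the Markov property give Duhamel's formula
\begin{equation}\label{eq.duh}
P_1^{\D,V+U}f-P_1^{\D,V}f=\int_0^1P_s^{\D,V+U}\big(U\,P_{1-s}^{\D,V}f\big)\,ds,\qquad f\in\bW(\D).
\end{equation}

\begin{lem}\label{le.irr}
Let $s>0$, $V\in\bB(\D)$ and $f\in\bW(\D)$. Then $P_s^\D f$ is continuous on $\D$. If $f\ge0$ and $P_s^{\D,V}f\not\equiv0$, then $P_{s+t}^{\D,V}f>0$ on $\D$ for all $t\ge t_0$. Moreover $\La(V)>-\infty$.
\end{lem}

\begin{proof}
Let $x_n\to x$ in $\D$, and let $\ell$ be a cluster point of the functionals $P_s^\D(x_n,\cdot)$. By Lemma~\ref{le.key}, $0\le\ell(g)\le\lim_nP_sg(x_n)=P_sg(x)$ for $g\ge0$, so $\ell$ is a measure. By {\bf (C4)}, it agrees with $P_s^\D(x,\cdot)$ on $\mathcal C$, hence everywhere. Thus $P_s^\D f(x_n)\to P_s^\D f(x)$.

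For the other two claims we may take $V=0$, by \eqref{eq.comp}. The positivity follows from {\bf (C5$'$)} applied to the open set $\{P_s^\D f>0\}$. Next, {\bf (C5$'$)} and inner regularity provide a compact $K\subset\D$ with $P_{t_0}^\D\one_K\not\equiv0$. Then $P_{2t_0}^\D\one_K$ is continuous and positive, so $P_{2t_0}^\D\one_K\ge c\one_K$ for some $c>0$. Iterating, we get $\|P_{2kt_0}^\D\|_\W\ge c^k$ for all $k$, whence $\La(0)>-\infty$.
\end{proof}

\subsection{The top eigenvalue}

\begin{proof}[Proof of Theorem \ref{th.1}]
Subtracting a constant from $V$, we assume that $\La(V)=0$. Write $Q_t=P_t^{\D,V}$ and fix an integer $N\ge t_0+1$. Note first that
\begin{equation}\label{eq.meas}
\text{every positive functional $\ell$ with $\ell Q_1=\ell$ is a measure.}
\end{equation}
Indeed, if $f_n\downarrow0$, then $\ell(f_n)=\ell(Q_1f_n)\le\ell(\W)\|Q_1f_n\|_\W\to0$ by Lemma~\ref{le.key}.

\step{Step 1 (almost invariant kernels).}
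Let $0<z_n\uparrow1$ with $z_n<1$, and set
$$R_n=\frac1{a_n}\sum_{k\ge0}z_n^k\,Q_k,\qquad u_n=R_n\W,$$
where $a_n$ is chosen so that $\|R_n\|_\W=\|u_n\|_\W=1$. The series converges because $\La(V)=0$. The kernel $R_n$ commutes with $Q_1$, and $z_nQ_1R_n=R_n-a_n^{-1}\mathrm{Id}$. Since $\W/a_n\le u_n\le\W$, this gives $z_nQ_1u_n\le(1-1/a_n)u_n$ and then
$$z_n^k\,Q_k\W\le a_n(1-1/a_n)^k\,\W,\qquad k\ge1.$$
But $\|Q_k\|_\W\ge1$ by \eqref{eq.fek}, so $z_n\le1-1/a_n$. Therefore $a_n\to+\infty$ and
\begin{equation}\label{eq.almost}
\|Q_1R_n-R_n\|_\W\to0 .
\end{equation}

\step{Step 2 (existence).}
Let $g=\limsup_nu_n$, so that $0\le g\le\W$. By \eqref{eq.almost} and Fatou's lemma, $g\le Q_1g$. By \eqref{eq.almost} again, $\|Q_1u_n\|_\W\to1$, so Lemma~\ref{le.key} shows that $g(x_0)>0$ for some $x_0\in\D$. The functionals $R_n(x_0,\cdot)$ have a cluster point $\ell$ with $\ell(\W)=g(x_0)$. It satisfies $\ell Q_1=\ell$ by \eqref{eq.almost}, so it is a nonzero measure by \eqref{eq.meas}. The measures $\ell Q_s$ are nonzero and $1$-periodic in $s$. Normalizing $\int_0^1\ell Q_s\,ds$, we obtain $\mu\in\mathcal P_\W(\D)$ with $\mu Q_t=\mu$ for all $t$.

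Let $0\le f\in\bW(\D)$. Since $\mu(f)=\mu(Q_tf)$ for all $t$, Lemma~\ref{le.irr} yields
\begin{align}
\mu(f)=0\ &\Longrightarrow\ Q_sf=0\text{ on }\D\text{ for all }s>0,\label{eq.ac}\\
\mu(f)>0\ &\Longrightarrow\ Q_Nf>0\text{ on }\D.\label{eq.pos}
\end{align}
Applying \eqref{eq.ac} to $f=Q_1g-g$, we see that $Q_sg$ is $1$-periodic in $s>0$. Hence $\varphi=\int_0^1Q_sg\,ds$ satisfies $Q_t\varphi=\varphi$ for all $t$. As $Q_1g(x_0)>0$, \eqref{eq.ac} gives $\mu(\varphi)=\mu(g)>0$, and then $\varphi=Q_N\varphi>0$ by \eqref{eq.pos}. We rescale $\varphi$ so that $\mu(\varphi)=1$.

\step{Step 3 (uniqueness of $\mu$).}
We claim that every positive functional $\ell$ with $\ell Q_1=\ell$ equals $\ell(\varphi)\mu$. By \eqref{eq.meas}, $\eta=\ell(\varphi)\mu-\ell$ is a signed measure, with $\eta Q_N=\eta$ and $\eta(\varphi)=0$. Suppose that $\eta\ne0$. Then $\eta^+$ and $\eta^-$ are both nonzero. Write $\eta^+=\one_A\eta$. Since $\mu(A)>0$, the function $h=Q_N(\one_A\varphi)$ satisfies $0<h\le\varphi$ by \eqref{eq.pos}. This leads to the contradiction
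$$\eta^+(\varphi)=\eta(\one_A\varphi)=\eta(h)<\eta^+(h)\le\eta^+(\varphi),$$
and proves the claim. If $\nu\in\mathcal P_\W(\D)$ and $\nu Q_1=c\nu$, then testing against $\varphi$ gives $c=1$, so $\nu=\mu$.

\step{Step 4 (the derivative, and uniqueness of $\varphi$).}
Let $U\in\bB(\D)$ and $\lambda_\theta=\La(V+\theta U)$. Let $\mu_\theta$ be the eigenmeasure that Step 2 provides for $V+\theta U$, rescaled so that $\mu_\theta(\W)=\mu(\W)$. By \eqref{eq.comp}, $\lambda_\theta\to0$ and $\|P_1^{\D,V+\theta U}-Q_1\|_\W\to0$ as $\theta\to0$. So every cluster point $\ell$ of $\mu_\theta$ satisfies $\ell Q_1=\ell$ and $\ell(\W)=\mu(\W)$, and it equals $\mu$ by Step~3. Thus $\mu_\theta(f)\to\mu(f)$ for all $f\in\bW(\D)$.

Let $\psi\in\bW(\D)$ satisfy $Q_t\psi=\psi$ for all $t$. Apply \eqref{eq.duh} to $\theta U$ and $\psi$, and integrate against $\mu_\theta$. This gives $(e^{\lambda_\theta}-1)\mu_\theta(\psi)=\theta\mu_\theta(U\psi)\int_0^1e^{s\lambda_\theta}ds$, that is,
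$$\lambda_\theta\,\mu_\theta(\psi)=\theta\,\mu_\theta(U\psi).$$
With $\psi=\varphi$ we get $\lambda_\theta/\theta\to\mu(U\varphi)$, which is \eqref{eq.der}. For a general $\psi$ we then get $\mu(U\varphi)\mu(\psi)=\mu(U\psi)$ for all $U$. Hence $\psi=\mu(\psi)\varphi$ $\mu$-a.e. Applying $Q_1$ and \eqref{eq.ac}, we see that this holds everywhere. Items {\bf 1} and {\bf 2} are proved.

\step{Step 5 (growth rate).}
Let $\nu\in\mathcal P_\W(\D)$. The upper bound in \eqref{eq.growth} follows from $\nu(Q_T\one)\le\nu(\W)\|Q_T\|_\W$. The measure $\nu Q_1$ is nonzero, since $\nu Q_1(\varphi)=\nu(\varphi)$, and $\nu Q_1\ll\mu$ by \eqref{eq.ac}. So $\rho=(\nu Q_1)\wedge\mu$ is nonzero. For $m>0$, the inequality $\varphi\le m+(\varphi-m)^+$ gives
$$0<\rho(\varphi)=\rho(Q_T\varphi)\le m\,\nu(Q_{T+1}\one)+\mu\big((\varphi-m)^+\big).$$
Choose $m$ so that the last term is at most $\rho(\varphi)/2$. Then $\nu(Q_{T+1}\one)\ge\rho(\varphi)/(2m)$ for all $T$, and item {\bf 3} follows.
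\end{proof}

\section{Proof of Theorem \ref{th.2}}\label{sec.4}

\begin{proof}[Proof of Theorem \ref{th.2}]
For $V\in\bB(\D)$, \eqref{eq.growth} reads
\begin{equation}\label{eq.Z}
Z_T(V):=\mathbb E_\nu\big[e^{TL_T(V)}\one_{T<\sD}\big]=e^{T\La(V)+o(T)}.
\end{equation}
Let $\mathcal M$ be the set of positive linear functionals $\beta$ on $\bB(\D)$ with $\beta(\one)=1$, with the topology of pointwise convergence. It is compact, and it induces the $\tau$-topology on its subset $\mathcal P(\D)$. Formula \eqref{eq.I} defines a lower semicontinuous function $I_\D:\mathcal M\to[0,+\infty]$.

\step{Step 1 (level sets).}
We show that
\begin{equation}\label{eq.inf}
I_\D=+\infty\quad\text{on }\mathcal M\setminus\mathcal P(\D).
\end{equation}
Let $A_n\downarrow\emptyset$ be Borel subsets of $\D$, and let $a>0$. By \eqref{eq.mom}--\eqref{eq.duh},
$$
e^{\La(a\one_{A_n})}\le\big\|P_1^{\D,a\one_{A_n}}\W\big\|_\W\le e^{b_1}+ae^{a+b_1}\int_0^1\|P_s^\D(\one_{A_n}\W)\|_\W\,ds .
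$$
The integrand is measurable by the continuity in Lemma~\ref{le.irr}, is at most $e^{b_1}$, and tends to $0$ by Lemma~\ref{le.key}. So $\limsup_n\La(a\one_{A_n})\le b_1$, whatever the value of $a$. For $\beta\in\mathcal M$, \eqref{eq.I} then gives
$$a\lim_n\beta(\one_{A_n})\le I_\D(\beta)+b_1-\La(0).$$
If $I_\D(\beta)<+\infty$, letting $a\to+\infty$ shows that $A\mapsto\beta(\one_A)$ is countably additive. As simple functions are dense in $\bB(\D)$, this means that $\beta\in\mathcal P(\D)$, and \eqref{eq.inf} is proved. The level sets of $I_\D$ are thus closed subsets of $\mathcal M$ contained in $\mathcal P(\D)$, which proves {\bf a}.

\step{Step 2 (upper bound).}
Let $\overline{\mathbf F}$ be the closure of $\mathbf F$ in $\mathcal M$, and let $a<\inf_{\mathbf F}I_\D$. Since $\overline{\mathbf F}\cap\mathcal P(\D)=\mathbf F$, \eqref{eq.inf} shows that $I_\D>a$ on $\overline{\mathbf F}$. This compact set is therefore covered by finitely many of the open sets
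$$\mathbf O_V=\{\beta\in\mathcal M,\ \beta(V)>a+\La(V)-\La(0)\},\qquad V\in\bB(\D).$$
By Markov's inequality and \eqref{eq.Z},
$$\mathbb P_\nu[L_T\in\mathbf O_V\,|\,T<\sD]\le e^{-T(a+\La(V)-\La(0))}\,\frac{Z_T(V)}{Z_T(0)}=e^{-aT+o(T)}.$$
Summing over the cover and letting $a\uparrow\inf_{\mathbf F}I_\D$ proves {\bf c}.

\step{Step 3 (lower bound).}
Let $\beta\in\mathbf G$ with $I_\D(\beta)<+\infty$. Since $\mathbf G$ is $\tau$-open, there is a vector $f=(f_1,\dots,f_d)$ of functions in $\bB(\D)$ such that
$$\beta(f)=0\quad\text{and}\quad\{\gamma\in\mathcal P(\D),\ |\gamma(f)|<1\}\subset\mathbf G,$$
where $|\cdot|$ is the Euclidean norm. The function $\Phi(\theta)=\La(\theta\cdot f)-\La(0)$ is continuous on $\mathbb R^d$ by \eqref{eq.comp}, and $\Phi\ge-I_\D(\beta)$ by \eqref{eq.I}. Fix $\varepsilon>0$ with $4\varepsilon I_\D(\beta)<1$. Let $\theta$ minimize $\Phi(\theta)+\varepsilon|\theta|^2$, and set $V=\theta\cdot f$ and $\pi=\pi_{\D,V}$. Comparison with the value at $0$ gives $\varepsilon|\theta|^2\le I_\D(\beta)$. The partial derivatives vanish at the minimum, so $\pi(f)=-2\varepsilon\theta$ by \eqref{eq.der}. Consequently,
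\begin{equation}\label{eq.tilt}
|\pi(f)|^2\le4\varepsilon I_\D(\beta)<1,\qquad\pi(V)=-2\varepsilon|\theta|^2\le0 .
\end{equation}

Let $\widetilde{\mathbb P}_T$ be the probability measure with density $e^{TL_T(V)}\one_{T<\sD}/Z_T(V)$ with respect to $\mathbb P_\nu$. For $U\in\bB(\D)$ and $\delta,s>0$,
$$\widetilde{\mathbb P}_T[L_T(U)\ge\pi(U)+\delta]\le e^{-sT(\pi(U)+\delta)}\,\frac{Z_T(V+sU)}{Z_T(V)}.$$
If $s$ is small enough, the right hand side tends to $0$ as $T\to+\infty$, by \eqref{eq.Z} and \eqref{eq.der}. The same holds for $-U$, so $L_T(U)\to\pi(U)$ in $\widetilde{\mathbb P}_T$-probability. By \eqref{eq.tilt}, the event $E_T=\{|L_T(f)|<1,\ L_T(V)<\delta\}$ then satisfies $\widetilde{\mathbb P}_T[E_T]\to1$. Hence
$$\mathbb P_\nu[L_T\in\mathbf G\,|\,T<\sD]\ge e^{-\delta T}\,\frac{Z_T(V)}{Z_T(0)}\,\widetilde{\mathbb P}_T[E_T]=e^{T(\Phi(\theta)-\delta)+o(T)}.$$
Since $\Phi(\theta)\ge-I_\D(\beta)$ and $\delta>0$ is arbitrary, this proves {\bf b}.

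\step{Step 4 (the zero of $I_\D$).}
Item {\bf c} with $\mathbf F=\mathcal P(\D)$ gives $\inf I_\D=0$, and the infimum is attained by {\bf a}. If $I_\D(\beta)=0$, then $s\beta(U)\le\La(sU)-\La(0)$ for all $U\in\bB(\D)$ and $s\in\mathbb R$. Divide by $s$ and let $s\to0$ from either side. By \eqref{eq.der}, $\beta(U)=\pi_\D(U)$. This proves {\bf B}.
\end{proof}

\section{Proof of Corollary \ref{co.gap}}\label{sec.5}

\begin{proof}[Proof of Corollary \ref{co.gap}]
We use the normalization $\La(V)=0$ and the notation of the proof of Theorem~\ref{th.1}, and we write $Q=Q_N$.

\step{Step 1.}
There is $c>0$ such that $\|Qf\|_\W\le\frac12\|f\|_\W+c\,\mu(|f|)$ for all $f\in\bW(\D)$. Otherwise, we could find $f_n$ with $\|f_n\|_\W=1$ and $\|Qf_n\|_\W>\frac12+2^n\mu(|f_n|)$. Then $\sum_n\mu(|f_n|)<+\infty$, so $f_n\to0$ outside a $\mu$-null set. By \eqref{eq.ac}, setting $f_n=0$ on that set does not change $Qf_n$. This contradicts Lemma~\ref{le.key}.

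\step{Step 2.}
There is $\kappa>0$ such that $\mu(|Qf|)\le(1-\kappa)\mu(|f|)$ whenever $\mu(f)=0$ and $\|f\|_\W\le4c\,\mu(|f|)$. Otherwise, we could find $f_n$ with $\mu(f_n^\pm)=1$, $|f_n|\le8c\W$ and
$$\mu(Qf_n^+\wedge Qf_n^-)=1-\tfrac12\mu(|Qf_n|)\to0 .$$
Passing to a subsequence and changing signs if necessary, we get $Qf_n^+(x)\to0$ for some $x\in\D$. Since $\mu\ll Q(x,\cdot)$ by \eqref{eq.pos}, $f_n^+\to0$ in $\mu$-measure. Dominated convergence then contradicts $\mu(f_n^+)=1$.

\step{Step 3.}
The norm $\|f\|_*=c\,\mu(|f|)+\kappa\|f\|_\W$ is equivalent to $\|\cdot\|_\W$. If $\mu(f)=0$, then
$$\|Qf\|_*\le\|f\|_*-\tfrac\kappa4\|f\|_\W .$$
Indeed, when $\|f\|_\W\le4c\,\mu(|f|)$, this follows from Steps 1 and 2. In the other case, Step 1 gives $\|Qf\|_\W\le\frac34\|f\|_\W$, while $\mu(|Qf|)\le\mu(|f|)$. So $Q$ is a strict contraction of the invariant subspace $\{\mu(f)=0\}$ for $\|\cdot\|_*$. Applying this to $f-\mu(f)\varphi$, and using $\sup_{t\le N}\|Q_t\|_\W<+\infty$, we obtain \eqref{eq.gap}.

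\step{Step 4.}
By \eqref{eq.comp}, $P_s^\D\varphi\to\varphi$ locally uniformly as $s\downarrow0$, so $\varphi$ is continuous by Lemma~\ref{le.irr}. The measure $\mu=\mu Q_{t_0}$ has full support by {\bf (C5$'$)}. If $\nu\in\mathcal P_\W(\D)$ is an eigenmeasure of one $Q_t$, $t>0$, its eigenvalue is $1$ (test against $\varphi$), and \eqref{eq.gap} gives $\nu=\mu$. Finally, suppose that $P_t^\D\one(x)<1$ for some $t>0$ and $x\in\D$. As $P_t^\D\one$ is continuous and $\mu_\D$ has full support, $e^{t\La(0)}=\mu_\D(P_t^\D\one)<1$. Hence $\La(V)\le\La(0)+\sup_\D V<\sup_\D V$.
\end{proof}

\end{document}
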